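\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\mathrm{Rad}}

\title{A Short Proof of Kane's Bounds on the Number of ABC Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Kane's bounds for the number of coprime solutions of $A+B+C=0$ with $|A|,|B|,|C|\leq N$ and $\rad(A)\leq |A|^a$, $\rad(B)\leq |B|^b$, $\rad(C)\leq |C|^c$. The upper bound $O(N^{a+b+c-1+\epsilon}+N^{1+\epsilon})$ comes from comparing solutions two at a time, and no longer depends on Heath-Brown's theorem on conics. For $a+b+c>1$ we obtain the lower bound $\Omega(N^{a+b+c-1})$, which is larger than Kane's by a factor of $(\log N)^2$.
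\end{abstract}

\section{Introduction}

Write $\rad(n)$ for the product of the distinct primes dividing $n$. The abc-Conjecture of Masser and Oesterl\'e says that, for each $\epsilon>0$, all but finitely many coprime solutions of $A+B+C=0$ satisfy $\max(|A|,|B|,|C|)\leq \rad(ABC)^{1+\epsilon}$. Once larger radicals are allowed, solutions become plentiful, and Mazur \cite{mazur} predicted how many there are.

For $0<a,b,c\leq 1$, let $S_{a,b,c}(N)$ count the triples of coprime non-zero integers with $A+B+C=0$, $|A|,|B|,|C|\leq N$ and\footnote{This is the quantity in Theorems 1 and 2 of \cite{Kane}. The abstract of that paper has $N^a,N^b,N^c$ on the right hand sides, but the upper bound is false in that form: for $a=b=c=0.9$ all of the $\Omega(N^{1.8})$ coprime solutions of size at most $N^{0.9}$ would be counted.}
$$
\rad(A)\leq |A|^a,\qquad \rad(B)\leq |B|^b,\qquad \rad(C)\leq |C|^c.
$$

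\begin{conj}[Mazur]\label{mazurConj}
If $a+b+c>1$, then $S_{a,b,c}(N)=N^{a+b+c-1+o(1)}$ as $N\to\infty$.
\end{conj}

Kane \cite{Kane} proved this for $a+b+c\geq 2$. More recently, Bernert, Browning, Lichtman and Ter\"av\"ainen \cite{BBLT} obtained the upper bound $O(N^{(23\lambda+3)/40+\epsilon})$ for $\lambda=a+b+c\leq 2$. This is stronger than Kane's upper bound for $\lambda<37/23$ and weaker for $\lambda>37/23$, and they refer to Kane for $\lambda\geq 2$. We know of no earlier proof of Kane's two theorems other than the original one. Here we give a simpler proof of each.

Sharpening unpublished work of Granville, Kane showed that $S_{a,b,c}(N)=\Omega(N^{a+b+c-1}(\log N)^{-2})$ whenever $a+b+c>1$. Our argument loses no logarithms.

\begin{thm}\label{lowerThm}
Fix $0<a,b,c\leq 1$ with $a+b+c>1$. Then $S_{a,b,c}(N)=\Omega(N^{a+b+c-1})$ for all sufficiently large $N$.
\end{thm}

The upper bound is the same as Kane's. Throughout, implied constants depend at most on $\epsilon$.

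\begin{thm}\label{upperThm}
Let $0<a,b,c\leq 1$ and $\epsilon>0$. Then $S_{a,b,c}(N)=O(N^{a+b+c-1+\epsilon}+N^{1+\epsilon})$.
\end{thm}

For the lower bound we follow Kane and look for solutions in a lattice given by $\alpha|A$, $\beta|B$, $\gamma|C$, where $\alpha,\beta,\gamma$ have small radicals. The difficulty is that the lattice may contain a very short vector. The idea of avoiding this by changing $\alpha$ is Granville's. Kane carries it out by computing a new $\alpha$ from the coordinates of the short vector, using an auxiliary prime of size $O(\log N)$. We instead move $\alpha$ in small steps from a power of $7$ to a power of $2$. If every lattice on the way had a short vector, all of these vectors would be parallel, and a comparison of the first with the last rules this out.

For the upper bound we keep Kane's division into solutions counted in lattices and solutions counted on conics. Following a suggestion of Elkies, Kane handles the conics with Heath-Brown's uniform estimate for zeros of ternary quadratic forms \cite[Theorem 2]{HB}. We handle both cases by one elementary device: to any two solutions of the same type we attach a positive integer with a large known divisor, and this forces the solutions apart. A single Euler product then adds up all the types. This replaces Heath-Brown's theorem, the counts of lattice points in polygons, the count of integers with a given radical, and the dyadic decompositions.

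Section \ref{latticeSec} contains the arguments that use lattices. Theorem \ref{lowerThm} is proved in Section \ref{lowerSec}, and Section \ref{upperSec} bounds the solutions whose repeated primes have a small product. Section \ref{conicSec} bounds the remaining solutions and deduces Theorem \ref{upperThm}. The references are given for credit only, and none is needed in the proofs.

\section{Lattice Arguments}\label{latticeSec}

For pairwise coprime positive integers $\alpha,\beta,\gamma$, let
$$
L(\alpha,\beta,\gamma)=\{(A,B)\in\Z^2:\ \alpha|A,\ \beta|B,\ \gamma|A+B\}.
$$
By the Chinese Remainder Theorem this lattice has index $\alpha\beta\gamma$ in $\Z^2$. Hence
\begin{equation}\label{detEq}
\alpha\beta\gamma \mid AB'-A'B \qquad\textrm{for all } (A,B),(A',B')\in L(\alpha,\beta,\gamma).
\end{equation}

\subsection{Lower Bounds from Lattices}\label{lowerSec}

Let $a+b+c>1$, and assume by symmetry that $a\leq b\leq c$. Put
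$$
X=N^{1-a},\qquad Y=N^{1-b},\qquad Z=N^{1-c},\qquad M=\frac{XYZ\log N}{N},
$$
so that $X\geq Y\geq Z\geq 1$. We have $M^2/(XYZ)=N^{1-a-b-c}(\log N)^2$ and $M/(YZ)=N^{-a}\log N$. We may therefore take $N$ so large that
\begin{equation}\label{MEq}
2M^2<XYZ \qquad\textrm{and}\qquad M<YZ.
\end{equation}
Let $\beta$ be the power of $3$ in $[3Y,9Y)$, and let $\gamma$ be the power of $5$ in $[5Z,25Z)$. We write $|u|$ for the Euclidean length of a vector $u$.

\begin{lem}\label{chainLem}
There is an integer $\alpha=2^j7^k$ in $[14X,98X)$ such that $|u|>M$ for every non-zero $u\in L(\alpha,\beta,\gamma)$.
\end{lem}

\begin{proof}
Let $J$ be least with $2^J\geq 14X$. For $0\leq j\leq J$ put $\alpha_j=2^j7^{k_j}$, where $k_j\geq 0$ is least with $\alpha_j\geq 14X$. Then $\alpha_j<98X$, $\alpha_0$ is a power of $7$, and $\alpha_J$ is a power of $2$. Also $k_{j+1}\leq k_j$, so $\alpha_{j+1}|2\alpha_j$.

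Suppose that every $L(\alpha_j,\beta,\gamma)$ contains a vector $u_j$ with $0<|u_j|\leq M$. Both $2u_j$ and $u_{j+1}$ lie in $L(\alpha_{j+1},\beta,\gamma)$, and their determinant has absolute value at most $2M^2<XYZ<\alpha_{j+1}\beta\gamma$. By \eqref{detEq} it is zero. Thus all of the $u_j$ are parallel.

Write $u_0=(A,B)$ and $u_J=(A',B')$. The integer $AB'=A'B$ is divisible by each of the pairwise coprime numbers $\alpha_0$, $\alpha_J$ and $\beta$, while
$$
|AB'|\leq M^2<XYZ\leq X^2Y<\alpha_0\alpha_J\beta.
$$
So $A=0$ or $B'=0$. In the first case $B$ is a non-zero multiple of $\beta\gamma$, and in the second $A'$ is a non-zero multiple of $\alpha_J\gamma$. Either way $M\geq YZ$, contrary to \eqref{MEq}.
\end{proof}

The rest is a standard count of coprime pairs.

\begin{proof}[Proof of Theorem \ref{lowerThm}]
Take $\alpha$ from Lemma \ref{chainLem}. Put $L=L(\alpha,\beta,\gamma)$, $D=\alpha\beta\gamma=O(XYZ)$ and $q=\rad(D)\leq 210$.

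Suppose that $(A,B)\in L$ has coprime coordinates and length at most $N/2$, and let $C=-A-B$. Then $|A|,|B|,|C|\leq N$. None of the three is zero, since the other two would then be $\pm1$, whereas $\alpha,\beta,\gamma>1$. Moreover
$$
\rad(A)\leq 14|A|/\alpha\leq |A|N^{a-1}\leq |A|^a,
$$
and in the same way $\rad(B)\leq |B|^b$ and $\rad(C)\leq |C|^c$. So it is enough to find $\Omega(N^{a+b+c-1})$ such vectors.

Let $u$ be a shortest non-zero vector of $L$, and let $v$ be a shortest vector completing it to a basis. From $|v\pm u|\geq |v|$ we get $|u\cdot v|\leq |u|^2/2\leq |u||v|/2$, and hence $|u||v|\leq 2|\det(u,v)|=2D$. Put $U=N/(4|u|)$ and $V=N/(4|v|)$. As $|u|>M$,
$$
U\geq V\geq \frac{NM}{8D}=\Omega(\log N),\qquad UV\geq \frac{N^2}{32D}=\Omega(N^{a+b+c-1}).
$$

The vector $w=(\alpha(\beta-\gamma),\beta(\gamma-\alpha))$ lies in $L$ and is non-zero modulo each prime dividing $q$. Write $w=m_0u+n_0v$, and consider the vectors $mu+nv$ with
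$$
1\leq m\leq U,\qquad 1\leq n\leq V,\qquad (m,n)\equiv(m_0,n_0)\pmod q.
$$
All have length at most $N/2$. Suppose that a prime $p$ divides both coordinates of one of them. Since $mu+nv\equiv w\pmod q$, we have $p\nmid D$. So $(mu+nv)/p$ is still in $L$, which means that $p$ divides $m$ and $n$. Discarding these pairs for each prime $p\leq V$ with $p\nmid q$ leaves at least
$$
\left(\frac Uq-1\right)\left(\frac Vq-1\right)-\sum_{p\leq V}\left(\frac{U}{pq}+1\right)\left(\frac{V}{pq}+1\right)\geq \frac{UV}{3q^2}-O(U\log V)
$$
vectors with coprime coordinates, because $\sum_p p^{-2}<\pi^2/6-1<2/3$. Since $V\to\infty$, this is $\Omega(UV)$.
\end{proof}

\subsection{Upper Bounds from Lattices}\label{upperSec}

From now on $a,b,c\in(0,1]$ are arbitrary, $N\geq 2$, and $H=\max(N,N^{a+b+c-1})$.

\begin{defn}
A triple $(A,B,C)$ of pairwise coprime positive integers is admissible if $A+B=C\leq N$ and $\rad(ABC)\leq HC$.
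\end{defn}

Given a solution counted by $S_{a,b,c}(N)$, take absolute values and move the largest entry to the end. The resulting triple has $\rad(ABC)\leq C^{a+b+c}\leq HC$, so it is admissible, and it arises from at most six solutions. It therefore suffices to count admissible triples. By coprimality, such a triple is determined by either of the fractions $A/B$ and $A/C$.

Let $\omega(n)$ be the number of distinct primes dividing $n$, and let
$$
e(n)=\prod_{p^k\| n,\ k\geq 2}p^k
$$
be the powerful part of $n$.

\begin{prop}\label{latticeProp}
If $\rad(n)\leq N$, the number of admissible triples with $e(ABC)=n$ is
$$
O\left(\frac{3^{\omega(n)}H\log N}{\rad(n)}\right).
$$
\end{prop}

\begin{proof}
Put $r=\rad(n)$. For these triples $ABCr/n=\rad(ABC)\leq HC$, so $AB\leq Hn/r$. Divide them into at most $3^{\omega(n)}$ classes according to the coprime factorization $n=e(A)e(B)e(C)$.

Take two triples in one class, with $A/B>A'/B'$. By \eqref{detEq}, $AB'-A'B$ is a positive multiple of $n$. Also $A'B\leq\sqrt{AB\cdot A'B'}\leq Hn/r$. Therefore
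$$
\frac{A/B}{A'/B'}=1+\frac{AB'-A'B}{A'B}\geq 1+\frac rH.
$$
As $r\leq H$, the values of $\log(A/B)$ within a class are at least $r/(2H)$ apart. They lie in $[-\log N,\log N]$, so the class has $O((H/r)\log N)$ members.
\end{proof}

\section{Gaps on Conics}\label{conicSec}

Let $t(n)$ be the squarefree positive integer for which $n/t(n)$ is a square. Fixing $t(A)$, $t(B)$ and $t(C)$ places a triple on a conic. We sort the points of this conic by the congruences familiar from proofs of Legendre's theorem on ternary forms. Heath-Brown \cite{HB2} studies these classes for general conics, and shows among other things that a class cannot contain two independent short vectors. What we need is a related repulsion between the fractions $A/C$.

\begin{prop}\label{conicProp}
If $n\leq N$ is squarefree, the number of admissible triples with $t(ABC)=n$ is at most $2\cdot 6^{\omega(n)}N/n$.
\end{prop}

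\begin{proof}
Write $A=t_1x_1^2$, $B=t_2x_2^2$ and $-C=t_3x_3^2$, where the $x_i$ are positive integers and $(t_1,t_2,t_3)=(t(A),t(B),-t(C))$. There are at most $3^{\omega(n)}$ possibilities for $(t_1,t_2,t_3)$. A prime $p|n$ divides exactly one $t_k$. If $i<j$ are the other two indices, then $p$ divides $t_ix_i^2+t_jx_j^2$ but neither of its terms. So the residue $\xi_p=x_i/x_j \bmod p$ is one of the at most two solutions of
$$
t_i\xi_p^2+t_j\equiv 0\pmod p.
$$
Divide the triples into at most $6^{\omega(n)}$ classes according to $(t_1,t_2,t_3)$ and the residues $\xi_p$.

Take two triples in one class, with $s=A/C$ greater than $s'=A'/C'$, and consider the integer
$$
G=-(t_1x_1x_1'+t_2x_2x_2'+t_3x_3x_3').
$$
For each $p|n$ we have $G\equiv -x_jx_j'(t_i\xi_p^2+t_j)\equiv 0\pmod p$. Hence $n|G$. On the other hand,
$$
G=\sqrt{CC'}\left(1-\sqrt{ss'}-\sqrt{(1-s)(1-s')}\right).
$$
Since $s\neq s'$, the bracket is positive by the inequality of arithmetic and geometric means. Since $s>s'$, it is at most $1-s'-(1-s)=s-s'$. Thus
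$$
n\leq G\leq N(s-s').
$$
So the values of $A/C$ within a class are at least $n/N$ apart. They lie in $(0,1)$, so the class has at most $1+N/n\leq 2N/n$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperThm}]
Comparing exponents of primes shows that $t(m)\rad(e(m))^2$ divides $m$ for every positive integer $m$. An admissible triple has $ABC\leq N^3$, so either $\rad(e(ABC))\leq N$ or $t(ABC)\leq N$. It is therefore counted by Proposition \ref{latticeProp} or by Proposition \ref{conicProp}, for some $n\leq N^3$. In the second case $N/n\leq H/\rad(n)$. Hence
$$
S_{a,b,c}(N)=O\left(H\log N\sum_{n\leq N^3}\frac{6^{\omega(n)}}{\rad(n)}\right).
$$
We bound the sum by Rankin's trick (see \cite{Licht} for a similar use with radicals). For any $\eta>0$,
$$
\sum_{n\leq N^3}\frac{6^{\omega(n)}}{\rad(n)}\leq N^{3\eta}\sum_{n=1}^\infty\frac{6^{\omega(n)}}{n^{\eta}\,\rad(n)}=N^{3\eta}\prod_p\left(1+\frac{6}{p(p^\eta-1)}\right),
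$$
and the product converges. Taking $\eta=\epsilon/4$ gives $S_{a,b,c}(N)=O(HN^\epsilon)$, as required.
\end{proof}

\section{Conclusion}

Theorems \ref{lowerThm} and \ref{upperThm} give an elementary proof of Conjecture \ref{mazurConj} for $a+b+c\geq 2$, and of its lower bound, with no loss beyond a constant, for all $a+b+c>1$.

We have not reduced the term $N^{1+\epsilon}$. A gap argument must allow one solution in every class, and Proposition \ref{conicProp} is applied to about $N$ values of $n$. As Kane observed for the original proof, going further along these lines would require showing that most of the conics carry no solution of the required size.

\end{document}
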